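\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title{Approximation of K\"ahler-Einstein metrics with cone singularities: a proof by the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the approximation theorem of Chen, Donaldson and Sun \cite{CDS}, which was also obtained by Tian \cite{Tian}. Throughout, $X$ is an $n$-dimensional Fano manifold and $D\in|-\lambda K_X|$ is a smooth divisor, with $\lambda$ a positive integer. A K\"ahler-Einstein metric $\omega$ with cone angle $2\pi\beta$ along $D$, where $0<\beta\le1$, satisfies
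\[
\Ric(\omega)=\mu\,\omega\quad\text{on }X\setminus D,\qquad \mu=1-\lambda(1-\beta).
\]
The difficult case is $\mu>0$. So we fix $\beta_0>1-\lambda^{-1}$ and assume $\beta\ge\beta_0$, leaving $\mu\le 0$ to Remark \ref{rem:neg}. The following statement contains Theorems 1.1 and 1.2 of \cite{CDS}.

\begin{theo}\label{thm1}
Let $\omega$ be a K\"ahler-Einstein metric with cone angle $2\pi\beta$ along $D$. There are smooth K\"ahler metrics $\omega_i$ on $X$ with
\[
\Ric(\omega_i)\ge\mu\,\omega_i,\qquad \operatorname{diam}(X,\omega_i)\le\pi\sqrt{\frac{2n-1}{1-\lambda(1-\beta_0)}},
\]
such that $(X,\omega_i)\to(X,\omega)$ in the Gromov-Hausdorff sense.
\end{theo}

The metrics constructed in \cite{CDS} also lie in the cohomology class of $\omega$, although this is not part of the statements there. A supplementary argument recovers this as well.

\begin{theo}\label{thm2}
The metrics in Theorem \ref{thm1} can be chosen in $2\pi c_1(X)$.
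\end{theo}

The approximating metrics solve Monge-Amp\`ere equations along a continuity path, and the problem is to bound their potentials. In \cite{CDS} the bound comes from properness of a twisted K-energy. That rests on Donaldson's openness theorem and Schauder theory for cone metrics \cite{Don}, on the work of Berman \cite{Berman} and Berndtsson \cite{Bern}, and on the absence of holomorphic vector fields tangent to $D$. Ko\l odziej's estimates and a uniqueness theorem then identify the limit. The proofs in \cite{Tian, Shen, TW} also go through properness of an energy, and that in \cite{JW} is variational. If any lower Ricci bound will do, approximations are known in much greater generality \cite{Datar, GSS}.

We use no energy functional. We show instead that the continuity path cannot leave a small $C^0$ ball around the potential of $\omega$. Inside this ball, the inequality $\log x\le x-1$ and the Poincar\'e inequality of $\omega$ force every solution to lie very near the centre (Lemma \ref{lem:key}). This one estimate gives both the existence of the approximations and their convergence. The proof of Theorem \ref{thm1} uses none of the results listed in the previous paragraph. Besides standard elliptic theory and Myers' theorem, it uses five classical facts about smooth metrics, each stated where it is needed: H\"ormander's estimate, the Aubin-Yau theorem, the Chern-Lu inequality, the Evans-Krylov estimate and the segment inequality.

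Several parts of the argument are borrowed. The path is Aubin's \cite{Aubin84}, twisted essentially as in \cite{CDS}, and the Chern-Lu inequality is used as in \cite{JMR, CDS}. The nearest antecedent of Lemma \ref{lem:key} is the alternative argument at the end of \cite[Section 3]{CDS}. There an eigenvalue gap and the conical implicit function theorem identify the limit, after properness has supplied the bounds. The use of H\"ormander's estimate as an eigenvalue bound for singular metrics is familiar from \cite{Bern, LZ}. A truncation like ours appears for surfaces in \cite{Ramos}, and our treatment of distances is a variant of those in \cite{Datar, GSS}.

Fix a smooth K\"ahler form $\omega_0\in 2\pi c_1(X)$ and write $\omega_u=\omega_0+\ddb u$. For a volume form $\Theta$ put $\Ric(\Theta)=-\ddb\log\Theta$, and fix a smooth volume form $\Omega$ on $X$ with $\Ric(\Omega)=\omega_0$. Let $S$ be a defining section of $D$, measured in a Hermitian metric of curvature $\lambda\omega_0$ and scaled so that $|S|\le1$. Thus $\ddb\log|S|^2=-\lambda\omega_0$ away from $D$. Put $D_\delta=\{|S|<\delta\}$. We use the same definition as \cite{CDS}.

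\begin{defi}\label{def}
A K\"ahler metric with cone angle $2\pi\beta$ along $D$ is a closed positive current $\omega\in2\pi c_1(X)$ with two properties. It is a smooth K\"ahler metric on $X\setminus D$. Near each point of $D$, in coordinates with $D=\{z_1=0\}$, it lies between two positive multiples of
\[
\sqrt{-1}\,|z_1|^{2\beta-2}dz_1\wedge d\bar z_1+\sqrt{-1}\sum_{j\ge2}dz_j\wedge d\bar z_j .
\]
As a metric space, $(X,\omega)$ is the completion of $X\setminus D$ for the Riemannian metric $\omega(\cdot,J\cdot)$.
\end{defi}

For $\beta=1$ a K\"ahler-Einstein metric is smooth and there is nothing to prove. So we assume $\beta<1$, and hence $\mu<1$.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Write $\omega=\omega_0+\ddb\varphi$. Let $\Delta=\tr_\omega\ddb$, and define $\Delta_0$ and $\Delta_u$ in the same way from $\omega_0$ and $\omega_u$. Put $|\p f|^2=\tr_\omega(\sqrt{-1}\,\p f\wedge\bar\p f)$. Let $\nu$ be the probability measure on $X\setminus D$ proportional to $\omega^n$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. By Definition \ref{def},
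\begin{equation}\label{eq:cone}
C^{-1}\omega_0\le\omega\le C|S|^{2\beta-2}\omega_0,\qquad C^{-1}\Omega\le|S|^{2-2\beta}\omega^n\le C\,\Omega .
\end{equation}
Since $S$ vanishes transversally, on some neighbourhood $D_{\delta_0}$ we have
\begin{equation}\label{eq:barrier}
\Delta_0|S|^{2\beta}=|S|^{2\beta}\Big(\beta^2\big|\p\log|S|^2\big|_{\omega_0}^2-n\beta\lambda\Big)\ge C^{-1}|S|^{2\beta-2}.
\end{equation}
So for large $B$ both of the distributions $B|S|^{2\beta}\pm\varphi$ are subharmonic there, and hence locally bounded above. Thus $\varphi$ is bounded.

The proof has three steps:
\begin{enumerate}
\item show that $\omega$ satisfies the Poincar\'e inequality with constant $\mu$;
\item for each $\tau\in(0,\mu)$, construct smooth metrics with $\Ric\ge\tau$ whose potentials tend to $\varphi$;
\item show that the distance functions converge, and rescale.
\end{enumerate}

For the first step we begin by justifying integration by parts.

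\begin{lem}\label{lem:parts}
We have $\int_{X\setminus D}\omega^n=\int_X\omega_0^n$. If $v\in C^\infty(X\setminus D)$ and both $v$ and $\Delta v$ are bounded, then
\[
\int\Delta v\,d\nu=0,\qquad \int|\p v|^2d\nu=-\int v\,\Delta v\,d\nu .
\]
\end{lem}

\begin{proof}
Let $\xi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The functions $\chi_\epsilon=\xi(\epsilon\log|S|^2)$ have compact support in $X\setminus D$ and increase to $1$ as $\epsilon\downarrow0$. By Definition \ref{def},
\[
\int|\ddb\chi_\epsilon|_\omega\,\omega^n\le C\epsilon+C\epsilon^2\int_{\{\log|S|^2\ge-2/\epsilon\}}|S|^{-2}\omega_0^n=O(\epsilon).
\]
Hence $\int\chi_\epsilon\,\ddb w\wedge T=\int w\,\ddb\chi_\epsilon\wedge T\to0$ whenever the function $w$ and the closed $(n-1,n-1)$-form $T$ are smooth on $X\setminus D$ and bounded with respect to $\omega$. For the first claim take $w=\varphi$ and $T=\sum_j\omega^j\wedge\omega_0^{n-1-j}$. For the others take $T=\omega^{n-1}$ with $w=v$ and $w=v^2$, using monotone convergence for the term $|\p v|^2$.
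\end{proof}

Let $W$ be the space of real functions $f$ on $X\setminus D$ with $f$ and $|\p f|$ in $L^2(\nu)$. Let $\Lambda$ be the largest constant such that
\begin{equation}\label{eq:poincare}
\Lambda\|f\|^2\le\int|\p f|^2d\nu\qquad\text{for all $f\in W$ with }\int f\,d\nu=0 .
\end{equation}

\begin{lem}\label{lem:poincare}
Let $\Theta$ be a smooth volume form on $X\setminus D$ which equals $\omega^n$ near $D$ and has $\Ric(\Theta)>0$. Then for all $f\in W$,
\begin{equation}\label{eq:hormander}
\inf_{a\in\mathbb R}\int(f-a)^2\,\Theta\le\int|\p f|^2_{\Ric(\Theta)}\,\Theta .
\end{equation}
In particular, taking $\Theta=\omega^n$, we have $\Lambda\ge\mu$.
\end{lem}

\begin{proof}
We use H\"ormander's estimate in the form \cite[Th\'eor\`eme 4.1]{Dem}, for $(n,1)$-forms with values in the anticanonical bundle. Suppose a manifold admits some complete K\"ahler metric, and $\Theta$ is a volume form on it with $\Ric(\Theta)>0$. The estimate says that a $\bar\p$-closed $(0,1)$-form $\theta$ can be written as $\bar\p w$ with $\int|w|^2\Theta\le\int|\theta|^2_{\Ric(\Theta)}\Theta$, provided the right side is finite.

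This applies to $X\setminus D$, which is affine, with $\theta=\bar\p f$. The function $f-w$ is holomorphic, and by (\ref{eq:cone}) it is square integrable against $\Omega$. So it extends across $D$ and is constant.
\end{proof}

For the second step, fix a number $\tau$ with
\begin{equation}\label{eq:tau}
0\le\tau\le\mu,\qquad \tau<\Lambda,
\end{equation}
and let $t$ range over $[-1,\tau]$. Define $F_t$ on $X\setminus D$ by $\omega^n=e^{-t\varphi-F_t}\Omega$. By (\ref{eq:cone}) and the Einstein equation,
\[
F_t=(1-\beta)\log|S|^2+O(1),\qquad (1-t)\omega_0+\ddb F_t=(\mu-t)\omega ,
\]
with $O(1)$ uniform in $t$. We smooth $F_t$ by truncating it. Choose a smooth convex function $\rho$ with $\rho(x)=0$ for $x\le-1$ and $\rho(x)=x$ for $x\ge1$. For integers $k\ge1$ set
\[
F_{t,k}=\rho(F_t+k)-k,\qquad \eta_{t,k}=F_{t,k}-F_t .
\]
The function $F_{t,k}$ equals $-k$ near $D$, so it is smooth on $[-1,\tau]\times X$. Since $0\le\rho'\le1$ and $\rho''\ge0$,
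\[
\alpha_{t,k}:=(1-t)\omega_0+\ddb F_{t,k}\ \ge\ (1-\rho')(1-t)\omega_0+\rho'\,(\mu-t)\omega\ \ge\ 0,
\]
and $\alpha_{t,k}>0$ near $D$. Also $F_t\le F_{t,k}\le\max(F_t,1-k)$. As $\log|S|$ is $\nu$-integrable, it follows that
\[
\eta_{t,k}\ge0,\qquad \epsilon_k:=\sup_t\int\eta_{t,k}\,d\nu\longrightarrow0\quad(k\to\infty).
\]

We consider the following equation for a constant $c$ and a function $u\in C^\infty(X)$ with $\omega_u>0$:
\begin{equation}\label{eq:path}
\omega_u^n=e^{c-tu-F_{t,k}}\,\Omega,\qquad \int(u-\varphi)\,d\nu=0 .
\end{equation}
Any solution satisfies
\begin{equation}\label{eq:ricci}
\Ric(\omega_u)=t\omega_u+\alpha_{t,k}\ge t\omega_u .
\end{equation}
We always write $v=u-\varphi$ and $\eta=\eta_{t,k}$. On $X\setminus D$ the equation then reads
\begin{equation}\label{eq:relative}
(\omega+\ddb v)^n=e^{c-tv-\eta}\,\omega^n,\qquad\int v\,d\nu=0 .
\end{equation}
Here is the main estimate. Put $r=\min\{1,(\Lambda-\tau)/2\}$.

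\begin{lem}\label{lem:key}
If a solution of (\ref{eq:path}) has $\sup|v|\le r$, then $\|v\|^2\le2\epsilon_k$.
\end{lem}

\begin{proof}
Apply $\log x\le x-1$ to the eigenvalues of $\omega_u$ with respect to $\omega$, and add. By (\ref{eq:relative}) the result is
\[
g:=\Delta v+tv+\eta-c\ \ge\ 0 .
\]
Next integrate (\ref{eq:relative}). The total volumes agree, $v$ has mean zero, and $e^x\le1+x+x^2$ for $|x|\le1$. So
\[
1-c\le e^{-c}=\int e^{-tv-\eta}d\nu\le\int e^{-tv}d\nu\le1+\|v\|^2 .
\]
The function $\Delta v=\tr_\omega\omega_u-n$ is bounded, because $\omega_u$ is smooth on $X$. Thus Lemma \ref{lem:parts} applies, and
\[
\int g\,d\nu=\int\eta\,d\nu-c\le\epsilon_k+\|v\|^2 .
\]
Since $g$ and $\eta$ are non-negative, the Poincar\'e inequality now gives
\[
2r\|v\|^2\le(\Lambda-t)\|v\|^2\le-\int v(\Delta v+tv)\,d\nu=\int v(\eta-g)\,d\nu\le r\big(2\epsilon_k+\|v\|^2\big).\qedhere
\]
\end{proof}

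The usual second order estimate turns this integral bound into a uniform one.

\begin{lem}\label{lem:compact}
Let $u_j$ solve (\ref{eq:path}) with parameters $(t_j,k_j)$, and suppose the functions $v_j=u_j-\varphi$ are uniformly bounded.
\begin{enumerate}
\item[(a)] The constants $c_j$ are bounded, and $C^{-1}\omega_0\le\omega_{u_j}\le C|S|^{2\beta-2}\omega_0$ with $C$ independent of $j$.
\item[(b)] The $u_j$ are bounded in $C^\infty_{\rm loc}(X\setminus D)$. If the $k_j$ are bounded, the $u_j$ are bounded in $C^\infty(X)$.
\item[(c)] If $v_j\to0$ in $L^1(\nu)$, then $v_j\to0$ uniformly and in $C^\infty_{\rm loc}(X\setminus D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We drop the index $j$. Integrating (\ref{eq:path}) and using $F_t\le F_{t,k}\le C$ bounds $c$. Put $E=\tr_{\omega_u}\omega_0$. The Chern-Lu inequality \cite{Lu} (see also \cite[Section 7]{JMR}) says that $\Ric(\omega_u)\ge-\omega_u$ implies $\Delta_u\log E\ge-1-AE$, where $A\ge0$ depends only on the curvature of $\omega_0$. Since $\Delta_uu=n-E$,
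\[
\Delta_u\big(\log E-(A+1)u\big)\ge E-1-n(A+1).
\]
So $E$ is bounded at a maximum point of $\log E-(A+1)u$. As $u$ is bounded, $E\le C$ everywhere. This bounds the eigenvalues of $\omega_u$ with respect to $\omega_0$ from below, and (\ref{eq:path}) bounds their product from above. Hence
\begin{equation}\label{eq:c2}
C^{-1}\omega_0\le\omega_u\le Ce^{-F_{t,k}}\omega_0\le C'\min\{e^k,|S|^{2\beta-2}\}\,\omega_0 .
\end{equation}

(b) Work on a ball in $X\setminus D$, or on any ball if $k$ is bounded, shrinking it as necessary. By (\ref{eq:c2}), $\Delta_0u$ is bounded. So $u$ is bounded in $C^1$, and by (\ref{eq:path}) so is $\log(\omega_u^n/\omega_0^n)$. The complex Evans-Krylov estimate (see \cite{Wang}) says that these bounds imply an interior $C^{2,\gamma}$ bound on $u$ for some $\gamma>0$. Schauder estimates then bound all higher derivatives.

(c) Convergence in $C^\infty_{\rm loc}(X\setminus D)$ follows from (b). By (a) and (\ref{eq:cone}) we have $|\Delta_0v_j|\le C|S|^{2\beta-2}$. So by (\ref{eq:barrier}) the functions $B|S|^{2\beta}\pm v_j$ are subharmonic on $D_{\delta_0}$, for some $B$ independent of $j$. For small $\delta$ the maximum principle gives
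\[
\sup_{X\setminus D}|v_j|\le\sup_{X\setminus D_\delta}|v_j|+B\delta^{2\beta}.
\]
Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

We start the path at $t=-1$, where the maximum principle controls the solution.

\begin{lem}\label{lem:start}
For $t=-1$ there are solutions $u_k$ of (\ref{eq:path}) with $\sup|u_k-\varphi|\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
By the Aubin-Yau theorem \cite{Aubin78, Yau}, for every smooth volume form $\Omega'$ on $X$ there is a smooth $u$ with $\omega_u>0$ and $\omega_u^n=e^u\Omega'$. Take $\Omega'=e^{-F_{-1,k}}\Omega$ and put $w=u-\varphi$, so that $\omega_u^n=e^{w-\eta}\omega^n$. At a maximum of $u$ we have $\omega_u^n\le\omega_0^n$. Since $F_{-1,k}\le C$, this bounds $u$ from above independently of $k$.

For $0<\sigma<1$, the function $w_\sigma=w+\sigma(\varphi-\lambda^{-1}\log|S|^2)$ attains its minimum in $X\setminus D$. At that point $\ddb w_\sigma=\omega_u-(1-\sigma)\omega\ge0$, and so $e^w\ge(1-\sigma)^n$. Hence $w_\sigma\ge n\log(1-\sigma)+\sigma\inf\varphi$ everywhere. Letting $\sigma\to0$ gives $w\ge0$.

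Finally $\int e^{w-\eta}d\nu=1$, so Jensen's inequality gives $\int w\,d\nu\le\epsilon_k$. Thus $u_k=u-\int w\,d\nu$ solves (\ref{eq:path}), and $u_k-\varphi$ is uniformly bounded and tends to $0$ in $L^1(\nu)$. Now apply Lemma \ref{lem:compact}(c).
\end{proof}

\begin{prop}\label{prop:exist}
Assume (\ref{eq:tau}). For all large $k$, equation (\ref{eq:path}) has a solution $u_k$ at $t=\tau$, and $u_k\to\varphi$ uniformly and in $C^\infty_{\rm loc}(X\setminus D)$.
\end{prop}

\begin{proof}
Call a solution \emph{small} if $\sup|v|\le r$. By Lemmas \ref{lem:key} and \ref{lem:compact}(c), every sequence of small solutions with $k\to\infty$, and with arbitrary values of $t$, converges to $\varphi$ in the stated sense. In particular, for large $k$ every small solution satisfies the strict inequality $\sup|v|<r$.

Fix such a $k$, and let $T\subset[-1,\tau]$ be the set of $t$ for which a small solution exists. It suffices to show that $\tau\in T$. By Lemma \ref{lem:start} we may assume $-1\in T$, and by Lemma \ref{lem:compact}(a) and (b) the set $T$ is closed.

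To see that $T$ is open, consider the linearization of (\ref{eq:path}) in $(u,c)$:
\[
C^{2,\gamma}(X)\times\mathbb R\to C^{\gamma}(X)\times\mathbb R,\qquad (f,b)\mapsto\Big(\Delta_uf+tf-b,\ \int f\,d\nu\Big).
\]
It is Fredholm of index zero. Suppose $(f,b)$ is in its kernel, and let $Z$ be the $(1,0)$-gradient of $f$ with respect to $\omega_u$. Then $\int(\Delta_uf)^2\omega_u^n=t\int|Z|^2\omega_u^n$. Bochner's formula and (\ref{eq:ricci}) give
\[
\int_X|\bar\p Z|^2\omega_u^n=\int_X\big((\Delta_uf)^2-R_{i\bar j}Z^i\overline{Z^j}\big)\omega_u^n=-\int_X(\alpha_{t,k})_{i\bar j}Z^i\overline{Z^j}\,\omega_u^n .
\]
So $Z$ is holomorphic, and it vanishes near $D$, where $\alpha_{t,k}>0$. Hence $Z=0$, and then $f=0$ and $b=0$. The implicit function theorem gives solutions for nearby $t$. They are smooth by elliptic regularity, and small because of the strict inequality. Therefore $T=[-1,\tau]$.
\end{proof}

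We come to the third step. Let $d_0$, $d$ and $d_k$ be the distance functions of $\omega_0$, of $\omega$ and of the metrics $\omega_{u_k}$ just constructed.

\begin{prop}\label{prop:GH}
The functions $d_k$ converge to $d$ uniformly on $X\times X$. In particular $(X,\omega_{u_k})\to(X,\omega)$ in the Gromov-Hausdorff sense.
\end{prop}

\begin{proof}
All of these metrics lie between $C^{-1}\omega_0$ and $C|S|^{2\beta-2}\omega_0$. This implies
\begin{equation}\label{eq:holder}
C^{-1}d_0\le d\le Cd_0^\beta,\qquad C^{-1}d_0\le d_k\le Cd_0^\beta .
\end{equation}
Indeed, take two points off $D$ at a small Euclidean distance $\ell$, in a chart with $D=\{z_1=0\}$. Translate both by a vector of length $3\ell$ in the $z_1$-plane, chosen so that neither crosses $D$ and the segment between their images lies in $\{|z_1|\ge\ell\}$. Each of the three resulting segments has length at most $C\ell^\beta$.

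By (\ref{eq:holder}), the completion of $X\setminus D$ is $X$ and the $d_k$ are equicontinuous. So it is enough to prove $d_k(x,y)\to d(x,y)$ for $x,y\notin D$. The length of each fixed path in $X\setminus D$ converges, so $\limsup d_k(x,y)\le d(x,y)$.

For the other direction we use the segment inequality \cite[Theorem 2.11]{CC}. On a closed Riemannian manifold $M$, for continuous $h\ge0$, it states that
\[
\int_{M\times M}\Big(\inf_\gamma\int_\gamma h\,ds\Big)dV\,dV\le C\Vol(M)\int_Mh\,dV .
\]
Here $\gamma$ runs over the minimizing geodesics between the two points. The constant $C$ depends only on the dimension, a lower Ricci bound and an upper diameter bound, so it is uniform for the metrics $\omega_{u_k}$.

Fix neighbourhoods $U,U'\Subset X\setminus D$ of $x,y$ with $d_0$-diameter at most $\ell$. Take $\delta$ so small that $D_{2\delta}$ misses them. With $\xi$ as in Lemma \ref{lem:parts}, the function $\zeta=\xi(-|S|/\delta)$ equals $1$ on $D_\delta$ and $0$ outside $D_{2\delta}$. By Definition \ref{def}, $|d\zeta|_\omega\le C\delta^{-\beta}$ and $\Vol_\omega(D_{2\delta})\le C\delta^{2\beta}$. Take $h=|d\zeta|_{\omega_{u_k}}$, which is supported in a fixed compact subset of $X\setminus D$. Any path from $U$ that meets $D_\delta$ has $\int h\,ds\ge1$. So if, for infinitely many $k$, all minimizing $\omega_{u_k}$-geodesics from $U$ to $U'$ meet $D_\delta$, then in the limit
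\[
\Vol_\omega(U)\Vol_\omega(U')\le C\delta^\beta .
\]
Choose $\delta$ so that this fails. Then for all large $k$ some minimizing geodesic from $U$ to $U'$ stays in $X\setminus D_\delta$, where $\omega_{u_k}\to\omega$ uniformly. With (\ref{eq:holder}) this gives $\liminf d_k(x,y)\ge d(x,y)-C\ell^\beta$. Now let $\ell\to0$.
\end{proof}

We can now prove Theorem \ref{thm1}. Choose $\tau_i\in(0,\mu)$ tending to $\mu$. By Lemma \ref{lem:poincare} each $\tau_i$ satisfies (\ref{eq:tau}). By (\ref{eq:ricci}) and Propositions \ref{prop:exist} and \ref{prop:GH}, there is a smooth K\"ahler metric $\omega_i'\in2\pi c_1(X)$ with $\Ric(\omega_i')\ge\tau_i\omega_i'$ whose distance function is within $1/i$ of $d$. Put $\omega_i=(\tau_i/\mu)\,\omega_i'$. Scaling does not change the Ricci form, so $\Ric(\omega_i)\ge\mu\omega_i$. Since $\tau_i/\mu\to1$, the distance functions still converge to $d$. The diameter bound is Myers' theorem. \qed

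\section{Proof of Theorem \ref{thm2}}

If $\Lambda>\mu$, then $\tau=\mu$ satisfies (\ref{eq:tau}), and Propositions \ref{prop:exist} and \ref{prop:GH} give Theorem \ref{thm2} with no rescaling. It remains to examine the case of equality in Lemma \ref{lem:poincare}. The next lemma is known (compare \cite{JMR, LZ}). We give a proof that needs no regularity theory along $D$.

\begin{lem}\label{lem:equality}
If $\Lambda=\mu$, there is a non-zero holomorphic vector field $Z$ on $X$, tangent to $D$, whose imaginary part preserves $\omega$.
\end{lem}

\begin{proof}
The substitution $z_1\mapsto|z_1|^{\beta-1}z_1$ makes the model cone metric uniformly equivalent to the Euclidean one, and a subspace of real codimension two is removable for $W^{1,2}$ functions. So $W\subset L^2(\nu)$ is compact by Rellich's theorem. Hence some $f\ne0$ of mean zero attains equality in (\ref{eq:poincare}). It is smooth on $X\setminus D$ and satisfies $\Delta f=-\mu f$.

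Let $\psi\in C_c^\infty(X\setminus D)$. For small $|s|$, inequality (\ref{eq:hormander}) holds for this $f$ with $\Theta=e^{-s\psi}\omega^n$, whose Ricci form is $\mu\omega+s\ddb\psi$. At $s=0$ it is an equality, so the two sides have the same derivative there. In a unitary frame this says
\[
\int\psi f^2\,d\nu=\int\big(\mu^{-1}\psi|\p f|^2+\mu^{-2}\psi_{i\bar j}f_{\bar i}f_j\big)d\nu .
\]
As $\psi$ is arbitrary, $(f_{\bar i}f_j)_{i\bar j}=\mu^2f^2-\mu|\p f|^2$ on $X\setminus D$. On the other hand, the Ricci identity gives $f_{ji\bar j}=(\Delta f)_i+\mu f_i=0$, and so
\[
(f_{\bar i}f_j)_{i\bar j}=(-\mu ff_j+f_{\bar i}f_{ji})_{\bar j}=\mu^2f^2-\mu|\p f|^2+\sum_{i,j}|f_{ij}|^2 .
\]
Thus $f_{ij}=0$, which means that the $(1,0)$-gradient $Z$ of $f$ is holomorphic. By (\ref{eq:cone}) it is square integrable with respect to $\omega_0$, so it extends to $X$.

The field $\operatorname{Im}Z$ is Hamiltonian on $X\setminus D$, so it preserves $\omega$ there. The derivative of $\log(\omega^n/\Omega)$ along it is therefore $-\operatorname{div}_\Omega(\operatorname{Im}Z)$, which is bounded. Since $\omega^n/\Omega\to\infty$ at $D$, no trajectory in $X\setminus D$ reaches $D$ in finite time. Hence $\operatorname{Im}Z$ is tangent to $D$, and so is $Z$.
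\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\Lambda=\mu$, and take $Z$ from Lemma \ref{lem:equality}. On a Fano manifold of dimension at least two, no non-zero holomorphic vector field is tangent to a smooth divisor in $|-\lambda K_X|$. This algebraic fact is proved in \cite[Section 2.2]{SW}. So $X=\mathbb{CP}^1$. As $Z$ vanishes at the $2\lambda$ points of $D$, we have $\lambda=1$ and $\mu=\beta$, and we can take $D=\{0,\infty\}$.

In this case the approximations can be written down. The flow of $\operatorname{Im}Z$ is linear on $\mathbb C^*$ and preserves an area form of finite mass, so it consists of rotations. The total area is $4\pi$, so in action-angle coordinates $(x,\theta)\in(-1,1)\times\mathbb R/2\pi\mathbb Z$ the metric is
\[
P(x)^{-1}dx^2+P(x)\,d\theta^2,\qquad P(\pm1)=0 .
\]
Its curvature is $-P''/2=\beta$, so $P=\beta(1-x^2)$. Replace $P$ by
\[
P_k=P+(1-\beta)\frac{1-x^{2k}}{k}.
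\]
Since $P_k(\pm1)=0$ and $P_k'(\pm1)=\mp2$, this defines a smooth metric on the sphere, of area $4\pi$ and curvature $-P_k''/2\ge\beta$. By uniformization it is isometric to a K\"ahler metric in $2\pi c_1(\mathbb{CP}^1)$. These metrics converge to $\omega$ uniformly on each band $|x|\le1-\delta$. As $P\le P_k\le P/\beta$, the diameters of the two remaining caps tend to $0$ with $\delta$, uniformly in $k$. Gromov-Hausdorff convergence follows.
\end{proof}

\begin{rem}\label{rem:neg}
Section \ref{sec2} also gives approximations in $2\pi c_1(X)$ with $\Ric\ge\mu$ when $\mu\le0$. If $\mu=0$, compactness of $W\subset L^2(\nu)$ gives $\Lambda>0$, so we can take $\tau=0$. If $\mu<0$, no continuity path is needed: Lemmas \ref{lem:compact} and \ref{lem:start} hold at $t=\mu$ by the same proofs as at $t=-1$, and the proof of Proposition \ref{prop:GH} applies to the resulting metrics.

As observed in \cite{CDS}, the diameter is then bounded uniformly for $\beta\in[\beta_0,1-\lambda^{-1}]$, for any $\beta_0>0$. To see this, normalize $\sup\varphi=0$. The function $F_\mu-(1-\beta)\log|S|^2$ is bounded and pluriharmonic, so $\omega^n=e^{b-\mu\varphi}|S|^{2\beta-2}\Omega$ for a constant $b$. Since $\int\varphi\,\Omega\ge-C$, Jensen's inequality bounds $b$ from above. Thus $\omega^n/\Omega\le C|S|^{2\beta_0-2}$, which lies in $L^p$ for some $p>1$. By Ko\l odziej's theorem \cite{Kol}, such an $L^p$ bound controls $\sup|\varphi|$. The proof of Lemma \ref{lem:compact}(a) then gives $\omega_{u_k}\le C|S|^{2\beta_0-2}\omega_0$ for large $k$, with $C$ independent of $\beta$, and this bounds the diameter.
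\end{rem}

\begin{thebibliography}{99}

\bibitem{Aubin78} T. Aubin. \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes.} Bull. Sci. Math. 102 (1978), 63-95.
\bibitem{Aubin84} T. Aubin. \emph{R\'eduction du cas positif de l'\'equation de Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e.} J. Funct. Anal. 57 (1984), 143-153.
\bibitem{Berman} R. Berman. \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics.} arXiv:1011.3976.
\bibitem{Bern} B. Berndtsson. \emph{A Brunn-Minkowski type inequality for Fano manifolds and the Bando-Mabuchi uniqueness theorem.} arXiv:1103.0923.
\bibitem{CC} J. Cheeger, T. Colding. \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products.} Ann. of Math. 144 (1996), 189-237.
\bibitem{CDS} X-X. Chen, S. Donaldson, S. Sun. \emph{K\"ahler-Einstein metrics on Fano manifolds, I: approximation of metrics with cone singularities.} J. Amer. Math. Soc. 28 (2015), 183-197. arXiv:1211.4566.
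\bibitem{Datar} V. Datar. \emph{On convexity of the regular set of conical K\"ahler-Einstein metrics.} arXiv:1403.6219.
\bibitem{Dem} J-P. Demailly. \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.} Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457-511.
\bibitem{Don} S. Donaldson. \emph{K\"ahler metrics with cone singularities along a divisor.} arXiv:1102.1196.
\bibitem{GSS} B. Guo, J. Song, J. Sturm. \emph{Geometric stability for complex Monge-Amp\`ere equations.} arXiv:2609.28978.
\bibitem{JMR} T. Jeffres, R. Mazzeo, Y. Rubinstein. \emph{K\"ahler-Einstein metrics with edge singularities.} Ann. of Math. 183 (2016), 95-176.
\bibitem{JW} L. Jin, F. Wang. \emph{Smooth approximation of twisted K\"ahler-Einstein metrics.} Adv. Nonlinear Stud., doi:10.1515/ans-2022-0032.
\bibitem{Kol} S. Ko\l odziej. \emph{The complex Monge-Amp\`ere equation.} Acta Math. 180 (1998), 69-117.
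\bibitem{LZ} L. Li, K. Zheng. \emph{Generalized Matsushima's theorem and K\"ahler-Einstein cone metrics.} arXiv:1511.02410.
\bibitem{Lu} Y-C. Lu. \emph{Holomorphic mappings of complex manifolds.} J. Differential Geom. 2 (1968), 299-312.
\bibitem{Ramos} D. Ramos. \emph{Smoothening cone points with Ricci flow.} arXiv:1109.5554.
\bibitem{Shen} L. Shen. \emph{Smooth approximation of conic K\"ahler metric with lower Ricci curvature bound.} Pacific J. Math. 284 (2016), 455-474.
\bibitem{SW} J. Song, X-W. Wang. \emph{The greatest Ricci lower bound, conical Einstein metrics and the Chern number inequality.} Geom. Topol. 20 (2016), 49-102. arXiv:1207.4839.
\bibitem{Tian} G. Tian. \emph{K-stability and K\"ahler-Einstein metrics.} Comm. Pure Appl. Math. 68 (2015), 1085-1156.
\bibitem{TW} G. Tian, F. Wang. \emph{On the existence of conic K\"ahler-Einstein metrics.} arXiv:1903.12547.
\bibitem{Wang} Y. Wang. \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations.} Math. Res. Lett. 19 (2012), 939-946.
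\bibitem{Yau} S-T. Yau. \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I.} Comm. Pure Appl. Math. 31 (1978), 339-411.

\end{thebibliography}
\end{document}
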